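\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\uT}{\overline{\Theta}}
\newcommand{\lT}{\underline{\Theta}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of quasicontinuity for $\BV$ functions on metric spaces
\footnote{{\it Keywords\,}: bounded variation, metric measure space,
quasicontinuity, finite perimeter, boxing inequality, capacity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti and Shanmugalingam proved that on a complete metric space with a doubling
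measure and a Poincar\'e inequality, the set of jump values of a $\BV$ function
varies upper hemicontinuously outside an open set of small $1$-capacity. We give
a short proof of this theorem, by applying one covering argument to the level
sets of the function. The proof involves no approximation of the function, and
it treats jump points and other points alike.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a
$(1,1)$-Poincar\'e inequality. A Newton-Sobolev function on $X$ becomes
continuous once a suitable open set of small $1$-capacity is removed, see
\cite{BB}. A function of bounded variation need not, because its jump set can
have positive capacity. In Euclidean spaces, Carriero, Dal Maso, Leaci and
Pascali \cite[Theorem 2.5]{CDLP} showed that its approximate limits are
nevertheless semicontinuous outside small sets. Lahti and Shanmugalingam
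\cite{LS} obtained a more precise result, valid on $X$, which controls all of the
jump values. Their theorem is a starting point of fine potential theory for
$p=1$, see for example \cite{L1,L2,LN}. These later works quote it from
\cite{LS}, and we know of no other proof. The purpose of this paper is to give a
short one.

To state the theorem, we write for a measurable set $E\subset X$
\[
\Theta(E,x,r):=\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))},
\]
and we let $\lT(E,x)$ and $\uT(E,x)$ be the lower and upper limits of this ratio
as $r\to0^+$. The remaining notation is explained in
Section~\ref{sec:background}. By Ambrosio \cite[Theorem 5.4]{A}, there is a
constant $\gamma\in(0,1/2]$ such that every set $E$ of finite perimeter satisfies
\begin{equation}\label{eq:gamma}
\begin{gathered}
P(E,X\setminus\Sigma_\gamma E)=0,\quad\text{where}\\
\Sigma_\gamma E:=\{x\in X:\,\gamma\le\lT(E,x)\le\uT(E,x)\le1-\gamma\}.
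\end{gathered}
\end{equation}
Fix such a $\gamma$, and put $n:=\lfloor1/\gamma\rfloor$. The approximate limits
of $u\in\BV(X)$ are
\begin{align*}
u^\wedge(x)&:=\sup\{t\in\overline\R:\,\uT(\{u<t\},x)=0\},\\
u^\vee(x)&:=\inf\{t\in\overline\R:\,\uT(\{u>t\},x)=0\}.
\end{align*}
The \emph{jump values} of $u$ are $u^1:=u^\wedge$, $u^n:=u^\vee$ and, for
$2\le l\le n-1$,
\[
u^l(x):=\sup\{t\in\overline\R:\,\uT(\{u^{l-1}(x)+\delta<u<t\},x)=0
\ \text{ for all }\delta>0\}
\]
if $u^{l-1}(x)<u^\vee(x)$, while $u^l(x):=u^\vee(x)$ if not.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:main}
For every $u\in\BV(X)$ and $\eps>0$ there is an open set $G\subset X$ with
$\capa_1(G)<\eps$ such that $u^1,\ldots,u^n$ are finite in $X\setminus G$, and
\[
\lim_{k\to\infty}\ \min_{l_2\in\{1,\ldots,n\}}|u^{l_1}(y_k)-u^{l_2}(x)|=0,
\qquad l_1=1,\ldots,n,
\]
whenever $y_k\to x$ and $y_k,x\in X\setminus G$.
\end{theorem}

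The proof in \cite{LS} occupies Sections 3--5 of that paper. It builds
mollifications of $u$ in arbitrary open sets from Whitney coverings and a zero
extension theorem. These are combined with approximation in the $\BV$ norm, the
decomposition of the variation measure, Lebesgue point theorems on and off the
jump set, and the theorems of Lusin and Egorov. Results on sets of finite
perimeter are then deduced from the theorem, see \cite[Section 6]{LS} and
\cite[Proposition 4.2]{L2}.

We go in the opposite direction, and need none of these tools. A set $E$ of
finite perimeter has arbitrarily little perimeter in a suitable open set
containing $X\setminus\Sigma_\gamma E$. Inside this open set we discard every
ball in which $E$ has intermediate density, which costs little capacity. At the
points that remain, a small density at one scale persists at all smaller scales.
This gives Proposition~\ref{prop:sets}, and in Section~\ref{sec:functions} we
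apply it to the preimages of countably many intervals. Apart from the standard
facts listed in Section~\ref{sec:background}, we use only \eqref{eq:gamma}, which
is already needed to define $n$ and is also used in \cite{LS}.

The covering argument is that of Gustin's boxing inequality \cite{G}, see
\cite{KKST} for the metric setting. Its local version in \cite[Lemma 4.3]{L1} is
the closest precedent for Lemma~\ref{lem:boxing} below. Balls of large
oscillation away from a compact part of the jump set are also discarded in
\cite[Proposition 5.4]{LS}. Our count of the jump values follows
\cite[Theorem 5.3]{LS}, and their description as approximate cluster values
appears in \cite{CKS}. What is new here is that the boxing argument, run in a
neighborhood of $X\setminus\Sigma_\gamma E$, yields the whole theorem.

\section{Background}\label{sec:background}

In this section we fix the setting and list the standard facts that we use.

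The metric space $(X,d)$ is complete, balls are open, and $\mu$ is a Borel
regular outer measure with $0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty$ for all
$x\in X$ and $r>0$. It follows that
\begin{equation}\label{eq:doubling}
\Theta(E,y,s)\le C_d^2\,\Theta(E,x,r)
\quad\text{if}\quad B(y,s)\subset B(x,r)\subset B(y,4s).
\end{equation}

A Borel function $g\ge0$ is an upper gradient of $f$ if the integral of $g$ along
any rectifiable curve bounds the difference of the values of $f$ at its end
points. We assume the $(1,1)$-Poincar\'e inequality: for some $C_P>0$ and
$\lambda\ge1$,
\[
\frac{1}{\mu(B)}\int_B|f-f_B|\,d\mu
\le\frac{C_P\,r}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
whenever $B=B(x,r)$ and $g$ is an upper gradient of a locally integrable function
$f$, whose mean over $B$ is $f_B$. The letter $C$ stands for constants depending
only on $C_d$, $C_P$ and $\lambda$.

The capacity $\capa_1(A)$ is the infimum of $\|f\|_{L^1(X)}+\|g\|_{L^1(X)}$ over
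all $f$ with $f\ge1$ in a neighborhood of $A$ and all upper gradients $g$ of $f$.
It is monotone and countably subadditive, see \cite[Theorem 1.27]{BB}. The test
function $\max\{0,1-\dist(\cdot,B(x,r))/r\}$ has the upper gradient
$\chi_{B(x,3r)}/r$, and so
\begin{equation}\label{eq:ball}
\capa_1(B(x,r))\le C\,\frac{\mu(B(x,r))}{r},\qquad 0<r\le5\lambda.
\end{equation}

For an open set $\Omega$, the total variation $\|Du\|(\Omega)$ is the infimum of
$\liminf_i\int_\Omega g_i\,d\mu$, where the $g_i$ are upper gradients of locally
Lipschitz functions converging to $u$ in $L^1_{\mathrm{loc}}(\Omega)$. The space
$\BV(X)$ consists of those $u\in L^1(X)$ with $\|Du\|(X)<\infty$; we always take
a real-valued representative. An upper gradient of $f$ is also one of $|f|$, so
$u\in\BV(X)$ implies $|u|\in\BV(X)$. We write $P(E,\Omega):=\|D\chi_E\|(\Omega)$,
and $E$ has finite perimeter if $P(E,X)<\infty$. In that case
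\begin{equation}\label{eq:outer}
P(E,A):=\inf\{P(E,\Omega):\,\Omega\supset A\text{ is open}\},\qquad A\subset X,
\end{equation}
defines a Radon measure. Complements and finite intersections of sets of finite
perimeter have finite perimeter, and the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(X)=\int_{\R}P(\{u>t\},X)\,dt
\end{equation}
holds for $u\in\BV(X)$. For these facts, see
\cite[Theorem 3.4, Propositions 4.2 and 4.7]{M}.

The Poincar\'e inequality passes to $\chi_E$ by the definition of the total
variation, and its left-hand side is then $2\Theta(1-\Theta)$ with
$\Theta=\Theta(E,x,r)$. This gives the relative isoperimetric inequality
\begin{equation}\label{eq:isop}
\Theta(E,x,r)\le Cr\,\frac{P(E,B(x,\lambda r))}{\mu(B(x,\lambda r))}
\quad\text{if}\quad\Theta(E,x,r)\le\frac12.
\end{equation}

Finally, the $5$-covering theorem \cite[Theorem 1.2]{H} says that a family of
balls with bounded radii has a disjoint subfamily whose fivefold dilates cover
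the union of the family. Since $X$ is separable, the subfamily is countable.

\section{Proof of Theorem~\ref{thm:main}: sets of finite perimeter}
\label{sec:sets}

In this section we construct the exceptional set for a single set of finite
perimeter. Put $\eta_0:=\gamma/(2C_d^2)$, so that $\eta_0<\gamma$ and
$C_d^2\eta_0\le1/2$.

\begin{lemma}\label{lem:boxing}
Let $E$ have finite perimeter, let $\Omega\subset X$ be open, and let
$0<\eta\le\eta_0$. Then there is an open set $G=G(E,\Omega,\eta)$ with
\[
\capa_1(G)\le C\eta^{-1}P(E,\Omega)
\]
and the following property. If $y\notin G$, $0<R\le1$,
$B(y,\lambda R)\subset\Omega$ and $\Theta(E,y,R)\le1/2$, then
$\Theta(E,y,r)\le\eta$ for all $0<r\le R$.
\end{lemma}

\begin{proof}
Let $G$ be the union of all balls $B(z,\lambda r)\subset\Omega$ with $0<r\le1$
and
\[
\eta<\Theta(E,z,r)\le1/2.
\]
Choose disjoint balls $B_j=B(z_j,\lambda r_j)$ from this family such that the
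balls $B(z_j,5\lambda r_j)$ cover $G$. By \eqref{eq:ball}, doubling and
\eqref{eq:isop},
\[
\capa_1(G)\le C\sum_j\frac{\mu(B_j)}{r_j}
\le\frac C\eta\sum_jP(E,B_j)\le\frac C\eta P(E,\Omega).
\]

Let $y$ and $R$ be as in the statement. Since $y\notin G$, the ratio
$\Theta(E,y,r)$ avoids the interval $(\eta,1/2]$ for all $r\le R$. In particular
$\Theta(E,y,R)\le\eta$. If $\Theta(E,y,r)\le\eta$ for some $r\le R$, then for
$s\in[r/2,r]$ we get $\Theta(E,y,s)\le C_d^2\eta\le1/2$ from
\eqref{eq:doubling}, and hence $\Theta(E,y,s)\le\eta$. The claim follows by
induction over $r=R,R/2,R/4,\ldots$
\end{proof}

\begin{proposition}\label{prop:sets}
Let $E$ have finite perimeter and let $\eps>0$. Then there is an open set $G$
with $\capa_1(G)<\eps$ such that every $x\in X\setminus G$ with
$\lT(E,x)<\gamma$ has a neighborhood $U$ for which
\[
\uT(E,y)=0\qquad\text{for all }y\in U\setminus G.
\]
\end{proposition}

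\begin{proof}
Let $\eta_i:=\eta_0/i$ for $i=1,2,\ldots$ By \eqref{eq:gamma} and
\eqref{eq:outer}, there are open sets $\Omega_i\supset X\setminus\Sigma_\gamma E$
with $P(E,\Omega_i)$ so small that the set $G(E,\Omega_i,\eta_i)$ of
Lemma~\ref{lem:boxing} has capacity less than $2^{-i}\eps$. Let $G$ be the union
of these sets.

Suppose that $x\notin G$ and $\lT(E,x)<\gamma$. Then $x\notin\Sigma_\gamma E$, so
$x$ lies in every $\Omega_i$. As $\gamma\le1/2$, we can choose $R_i\le1$ with
$B(x,\lambda R_i)\subset\Omega_i$ and $\Theta(E,x,R_i)\le1/2$. By
Lemma~\ref{lem:boxing}, $\Theta(E,x,r)\le\eta_i$ for all $r\le R_i$. Letting
$i\to\infty$, we conclude that
\begin{equation}\label{eq:gap}
x\notin G\ \text{ and }\ \lT(E,x)<\gamma\quad\Longrightarrow\quad\uT(E,x)=0.
\end{equation}

For the same $x$, let $U:=B(x,R_1/2)$ and take $y\in U\setminus G$. Then
$B(y,\lambda R_1/2)\subset B(x,\lambda R_1)\subset\Omega_1$, and by
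\eqref{eq:doubling},
\[
\Theta(E,y,R_1/2)\le C_d^2\,\Theta(E,x,R_1)\le C_d^2\eta_1\le1/2.
\]
Lemma~\ref{lem:boxing} gives $\uT(E,y)\le\eta_1<\gamma$. Now \eqref{eq:gap},
applied at $y$, shows that $\uT(E,y)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: general $\BV$ functions}
\label{sec:functions}

In this section we pass from sets to functions. Fix $u\in\BV(X)$, and give
$\overline\R=[-\infty,\infty]$ its usual compact topology. The set of approximate
cluster values of $u$ at $x$ is
\[
L(x):=\{t\in\overline\R:\,\uT(u^{-1}(W),x)>0
\ \text{ for every open }W\ni t\}.
\]
The next lemma only unwinds the definition of the jump values.

\begin{lemma}\label{lem:values}
If $L(x)\subset\R$ and $L(x)$ has at most $n$ elements, then
$L(x)=\{u^1(x),\ldots,u^n(x)\}$.
\end{lemma}

\begin{proof}
Let $A\subset\overline\R$ be open. If $A$ meets $L(x)$, then
$\uT(u^{-1}(A),x)>0$. If $\overline A$ misses $L(x)$, then
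$\uT(u^{-1}(A),x)=0$, because the compact set $\overline A$ is covered by
finitely many open sets whose preimages have density zero at $x$. The choice
$A=\overline\R$ shows that $L(x)$ is nonempty. Write $L(x)=\{t_1<\ldots<t_m\}$.

Taking half-lines for $A$, we get $u^\wedge(x)=t_1$ and $u^\vee(x)=t_m$. Suppose
that $2\le l\le\min\{m,n-1\}$ and $u^{l-1}(x)=t_{l-1}$. The set
$\{t_{l-1}+\delta<u<t\}$ has density zero at $x$ for all $\delta>0$ if $t<t_l$,
and it has positive upper density for small $\delta$ if $t>t_l$. Hence
$u^l(x)=t_l$. For the remaining indices the definition gives
$u^l(x)=u^\vee(x)=t_m$. As $m\le n$, we have $u^l(x)=t_{\min\{l,m\}}$ for all
$l=1,\ldots,n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the exceptional set.}
By \eqref{eq:coarea}, almost every $t\in\R$ satisfies $P(\{u>t\},X)<\infty$ and
$\mu(\{u=t\})=0$. Take a countable dense set $T$ of such numbers. The intervals
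$(a,b)$, $[-\infty,b)$ and $(a,\infty]$ with $a,b\in T$ form a countable base
$V_1,V_2,\ldots$ of $\overline\R$, and each $E_j:=u^{-1}(V_j)$ has finite
perimeter. Let $G_j$ be the set given by Proposition~\ref{prop:sets} for $E_j$,
with $\capa_1(G_j)<2^{-j-1}\eps$.

By \eqref{eq:coarea} for $|u|$, we can also choose $s_j\to\infty$ such that
$F_j:=\{|u|>s_j\}$ has perimeter so small that the set $G_j':=G(F_j,X,\eta_0)$ of
Lemma~\ref{lem:boxing} has capacity less than $2^{-j-1}\eps$. Then
\[
G:=\bigcup_{j=1}^\infty(G_j\cup G_j')
\]
is open, and $\capa_1(G)<\eps$.

\medskip\noindent\textbf{Step 2: the jump values.}
Let $x\notin G$. We claim that
\begin{equation}\label{eq:thick}
\lT(u^{-1}(W),x)\ge\gamma
\quad\text{for every open set $W$ that meets $L(x)$.}
\end{equation}
Indeed, some $V_j\subset W$ meets $L(x)$. Then $\uT(E_j,x)>0$, and so
$\lT(E_j,x)\ge\gamma$ by Proposition~\ref{prop:sets}.

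Any $m$ distinct points of $L(x)$ have disjoint neighborhoods, so
\eqref{eq:thick} gives $m\gamma\le1$. Thus $L(x)$ has at most $n$ elements.
Moreover, $\mu(F_j)\to0$, so $\Theta(F_j,x,1)\le1/2$ for some $j$. By
Lemma~\ref{lem:boxing}, $\uT(F_j,x)\le\eta_0<\gamma$, and then \eqref{eq:thick}
forces $L(x)\subset[-s_j,s_j]$. By Lemma~\ref{lem:values},
\begin{equation}\label{eq:values}
L(x)=\{u^1(x),\ldots,u^n(x)\}\subset\R\qquad\text{for all }x\in X\setminus G.
\end{equation}

\medskip\noindent\textbf{Step 3: convergence.}
Let $y_k\to x$ with $y_k,x\notin G$, and fix $l_1$. If
$t\in\overline\R\setminus L(x)$, then $\uT(E_j,x)=0$ for some $j$ with
$t\in V_j$. By Proposition~\ref{prop:sets}, $\uT(E_j,y_k)=0$ for all large $k$.
For these $k$, the set $V_j$ misses $L(y_k)$, so $u^{l_1}(y_k)\notin V_j$ by
\eqref{eq:values}. Hence $t$ is not a limit point of the sequence
$(u^{l_1}(y_k))_k$.

All limit points of this sequence in the compact space $\overline\R$ therefore
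lie in the finite set $L(x)\subset\R$. It follows that
$\dist(u^{l_1}(y_k),L(x))\to0$, which by \eqref{eq:values} is the assertion of
the theorem.
\end{proof}

\begin{remark}
The two cases that are treated separately in \cite{LS} can be read off from the
conclusion. If $u^\wedge(x)=u^\vee(x)$, then $L(x)$ is a single point, to which
every sequence $u^{l_1}(y_k)$ converges. If $x$ is a jump point and
$u^{l_1}(y_k)$ stays in a closed set that meets $L(x)$ only at $u^{l_2}(x)$, then
$u^{l_1}(y_k)\to u^{l_2}(x)$. This is the one-sided continuity of
\cite[Section 5]{LS}.
\end{remark}

\end{document}
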